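\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cb}{\mathcal B}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm d}
\date{}

\begin{document}

\noindent{\bf\large Stochastic flows driving symmetric Markov processes\\ and the polarity of points}

\vspace{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
Every Markov chain is obtained by composing independent random maps. We show that this fails in continuous time and we identify the obstruction for symmetric processes. Consider a conservative symmetric diffusion, or a process with a jump kernel, which has transition densities with respect to a finite measure without atoms. We prove that all its time changes are driven by stochastic flows of measurable maps if and only if quasi-every point is non-polar. The existence part needs no topology: every symmetric Markovian $L^2$-semigroup on a Lusin probability space, with trace class resolvent, is the mean of a random multiplicative evolution. On the negative side, two copies of Liouville Brownian motion which start from distinct points and are Markov in a common filtration are necessarily independent. Hence no stochastic flow drives this process, and the only flow of kernels driving it is its own semigroup.}

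\section{Introduction}

A flow on a space $E$ acts on functions by composition, and the resulting operators are multiplicative. Beznea, Bezzarga, and C\^{\i}mpean \cite[Theorem 5.3]{BBC} proved a converse: a multiplicative Markovian $C_0$-semigroup on an $L^p$-space comes from a continuous flow, although no topology is given beforehand. Their result complements \cite{BBR}, where a right process is constructed from a measurable structure alone.

Many processes which are not deterministic also come from flows, if the flow may be random. This is so for L\'evy processes, for It\^o equations with Lipschitz coefficients, and for the processes $\Phi_{t+\xi_t}$ of \cite[Subsection 4.1]{BBC}, where $\Phi$ is a flow and $\xi$ a subordinator. In each case there are random maps with stationary independent increments such that
\begin{equation}\label{eq:rep}
\varphi_{s,u}=\varphi_{t,u}\circ\varphi_{s,t}\qquad\mbox{and}\qquad P_tf=\Ee[f\circ\varphi_{0,t}].
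\end{equation}
Thus the transition function is the mean of multiplicative operators. We ask whether a measurable structure is enough to produce such a {\it stochastic flow}.

In discrete time it always is, by a theorem of Kifer \cite[Ch.~I, Theorem 1.1]{Ki}; see \cite{Qu} and \cite{JKR} for the regularity of the maps. In continuous time the classical constructions need regular coefficients, cf.\ \cite{Ku} and \cite{Ar}. Le Jan and Raimond \cite{LJR} construct a flow of measurable maps from a compatible family of Feller $n$-point motions, but this family has to be supplied. For particular processes it can be obtained by coalescence, as in \cite{Arr} and \cite{EMS}. We know of no earlier general criterion in terms of the one-point motion, and of no earlier example of a symmetric diffusion for which \eqref{eq:rep} is impossible with measurable maps.

This paper has two aims. The first is to show that, for symmetric processes, the problem is governed by a classical notion of potential theory. Under the hypotheses stated in the abstract, we prove that
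\begin{quote}
{\it every time change of the process is driven by a stochastic flow if and only if the set of its polar points has zero capacity.}
\end{quote}
The second is to show that the obstruction occurs for a well-known process, the Liouville Brownian motion of \cite{GRV} and \cite{Be}. Its paths are planar Brownian paths run with another clock. Nevertheless, two copies started from distinct points cannot be correlated at all without anticipating the future.

The method compares the clocks of two copies. Their martingales can be correlated only at times when the two clocks run at proportional speeds. For a sufficiently irregular time change, the short-time behaviour of the clock determines the position, so this happens only when the copies coincide. The use of two copies in one filtration as an obstruction is due to Tsirelson \cite{Ts}, and \'Emery and Schachermayer \cite{ES} applied it to a time change. Those works concern the existence of a generating Brownian motion. Here the noise is arbitrary.

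The paper is organized in the following way.

Section \ref{s2} contains the definitions and the facts we need about symmetric processes. A technical proof is deferred to the Appendix.

In Section \ref{s3} we prove the existence result, Theorem \ref{t:exist}, on a Lusin measurable space. The flow consists of coalescing independent particles, following \cite{Arr}, \cite{Ev}, and \cite{LJR}. The collision property behind it is a short-time analogue of a theorem of Hutchcroft and Peres \cite{HP} on recurrent random graphs.

Section \ref{s4} develops the comparison of clocks (Theorem \ref{t:rigid}). The characterization stated above is Theorem \ref{t:main} in Section \ref{s5}. Liouville Brownian motion is treated in Section \ref{s6}, Theorem \ref{t:lbm}.

\section{Stochastic flows and adapted couplings}\label{s2}

\paragraph{Stochastic flows.}
Let $(E,\cb)$ be a Lusin measurable space. A {\it stochastic flow of kernels} is a family $(S_{s,t})_{0\leqslant s\leqslant t}$ of random Markovian kernels on $E$, with $S_{s,s}=Id$, which has the following properties.
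\begin{enumerate}
\item[(sf1)] For bounded measurable $f$, the map $(x,\omega)\mapsto S_{s,t}f(x)$ is $\cb\otimes\ch_{s,t}$-measurable, where the $\sigma$-algebras $\ch_{t_0,t_1},\dots,\ch_{t_{n-1},t_n}$ are independent whenever $t_0<\dots<t_n$.
\item[(sf2)] $S_{s,u}(x,\cdot)=S_{s,t}S_{t,u}(x,\cdot)$ a.s., for each $x\in E$ and $s\leqslant t\leqslant u$.
\item[(sf3)] The finite dimensional distributions of $x\mapsto S_{s,t}(x,\cdot)$ depend only on $t-s$.
\end{enumerate}
We speak simply of a {\it stochastic flow} in the multiplicative case, that is, when $S_{s,t}f=f\circ\varphi_{s,t}$ for random maps $\varphi_{s,t}:E\to E$. These are the notions of \cite{LJR}, with no continuity requirement.

A flow {\it drives} a Markovian semigroup $(P_t)$ on $L^2(E,m)$, and any process associated with it, if $\Ee S_{0,t}f=P_tf$ $m$-a.e.\ for all $t$ and $f$. Null sets are thus disregarded, as in \cite[Theorem 5.3]{BBC}.

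\paragraph{Adapted couplings.}
Let $X$ be a conservative Borel right process with c\`adl\`ag paths, laws $\Pp^x$, and transition function $(P_t)$. An {\it adapted coupling from $(x,y)$} is a pair $(X,X')$ of c\`adl\`ag processes with laws $\Pp^x$ and $\Pp^y$, adapted to a filtration $(\cg_t)$ satisfying the usual conditions, such that every bounded martingale of the natural filtration of either process is a $(\cg_t)$-martingale. Equivalently, each process is Markov with respect to $(\cg_t)$, with transition function $(P_t)$. By optional sampling, each is then strong Markov with respect to $(\cg_t)$. We put
$$
T:=\inf\{t\geqslant0:X_t=X'_t\},
$$
and we write $\Pp^{x,y}:=\Pp^x\otimes\Pp^y$ for the independent coupling.

\begin{lem}\label{l:cov}
Let $X$ be symmetric with respect to a $\sigma$-finite measure $m$ and driven by a stochastic flow of kernels $S$. Fix $t>0$, a Borel function $f:E\to[0,1]$, and $0\leqslant\rho\in L^1(m)$. Suppose that for $m\otimes m$-a.e.\ $(x,y)$, every adapted coupling from $(x,y)$ satisfies
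$$
\operatorname{Cov}(f(X_t),f(X'_t))\leqslant\tfrac12(\rho(x)+\rho(y)).
$$
Then $\Ee\int(S_{0,t}f-P_tf)^2\d m\leqslant\int\rho\d m$.
\end{lem}

\begin{proof}
Let $I:=t\mathbb Q_+$. There is a null set $N$ such that $\Ee S_{0,s}(x,\cdot)=P_s(x,\cdot)$ and $P_s(x,N)=0$ for $x\notin N$ and $s\in I$. By (sf1)--(sf3), the kernels $\Ee[S_{0,s}\otimes S_{0,s}]$ form a semigroup on $E\times E$. Consider the corresponding Markov process indexed by $I$, started from $(x,y)$ with $x,y\notin N$. Each coordinate is Markov in the joint filtration, with transition function $(P_s)$. Taking right limits and augmenting the filtration, we obtain an adapted coupling, because the martingale property extends from $I$ by right continuity.

Hence $Z:=S_{0,t}f-P_tf$ satisfies $\Ee[Z(x)Z(y)]\leqslant\frac12(\rho(x)+\rho(y))$ for a.e.\ $(x,y)$. If $0<m(B)<\infty$, it follows that
$$
m(B)\,\Ee\Big(\frac1{m(B)}\int_BZ\d m\Big)^2\leqslant\int_B\rho\d m.
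$$
Sum over a finite partition of a set of finite measure and refine the partition. The martingale convergence theorem in $L^2(m\otimes\Pp)$ gives the assertion.
\end{proof}

\paragraph{Symmetric processes and their time changes.}
We use the terminology of \cite{FOT}. Let $E$ be a locally compact separable metric space and $m$ a finite measure with full support. Let $(\ce,\cd)$ be a regular symmetric Dirichlet form on $L^2(E,m)$ with $1\in\cd$ and $\ce(1,1)=0$. We denote by $X$ its Hunt process, by $(U_\alpha)$ the resolvent, and by $\Cp$ the $1$-capacity, and we write $\ce(v):=\ce(v,v)$. We assume throughout that
\begin{equation}\label{eq:ac}
P_t\mbox{ is an integral operator on }L^2(E,m)\mbox{ for each }t>0.
\end{equation}
Properly exceptional sets will be removed from the state space without a change of notation. The set of {\it polar points} is the $G_\delta$ set
$$
\Pi:=\{x\in E:\Cp(\{x\})=0\}.
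$$

A finite measure $\mu$ is {\it admissible} if it charges no set of zero capacity and has full quasi-support. The continuous additive functional $A$ with Revuz measure $\mu$ is then strictly increasing and unbounded. The {\it time change} of $X$ by $\mu$ is
$$
X^\mu_t:=X_{\tau_t},\qquad\tau:=A^{-1}.
$$
We recall the following facts from \cite[Section 6.2]{FOT} and \cite[Section 5.2]{CF}. The process $X^\mu$ is associated with the regular Dirichlet form $(\ce,\cd_e\cap L^2(\mu))$ on $L^2(E,\mu)$, where $\cd_e$ is the extended Dirichlet space. It has the same sets of zero capacity, energy measures, and admissible measures as $X$. Finally, $\tau$ is the continuous additive functional of $X^\mu$ with Revuz measure $m$.

The next lemma is essentially standard. Its proof is given in Appendix (A.1).

\begin{lem}\label{l:pot}
The following assertions hold, after a properly exceptional set is removed.
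\begin{enumerate}
\item[(i)] $P_t(x,\d y)=p_t(x,y)m(\d y)$, where $p_t$ is symmetric, has values in $[0,\infty]$, and satisfies the Chapman--Kolmogorov equation identically. The function $t\mapsto p_t(x,x)$ is decreasing.
\item[(ii)] Put $u:=\int_0^\infty e^{-t}p_t\d t$. A finite measure $\kappa$ with $\iint u\d\kappa\d\kappa<\infty$ charges no set of zero capacity. Moreover, $u(x,x)=\infty$ if and only if $x\in\Pi$.
\item[(iii)] Every time change of $X$ satisfies \eqref{eq:ac}.
\end{enumerate}
\end{lem}

\section{Stochastic flows driving symmetric $L^2$-semigroups}\label{s3}

Our first main result involves only the measurable structure.

\begin{thm}\label{t:exist}
Let $(E,\cb)$ be a Lusin measurable space with a finite measure $m$. Let $(P_t)$ be a symmetric Markovian $C_0$-semigroup on $L^2(E,m)$ with jointly measurable integral kernels $p_t$, such that
\begin{equation}\label{eq:hs}
\int_0^1\!\!\int_Ep_t(x,y)^2\,m(\d y)\d t<\infty\quad\mbox{for $m$-a.e. }x.
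\end{equation}
Then $(P_t)$ is driven by a stochastic flow on $E$. This applies to every symmetric Markovian $C_0$-semigroup on $L^2(E,m)$ with trace class resolvent.
\end{thm}

\begin{proof}
If the resolvent is of trace class, then each $P_t$ is Hilbert--Schmidt and $\int_0^1\operatorname{tr}P_{2t}\d t<\infty$, so \eqref{eq:hs} holds.

By Fukushima's regular representation \cite[Appendix A.4]{FOT}, the semigroup is isomorphic to that of a regular Dirichlet form. Since both spaces are Lusin, the isomorphism is induced by a measure preserving Borel bijection between sets of full measure. The flow constructed below preserves a set $E_0$ of full measure, which may be taken inside any prescribed set of full measure, and it is the identity off $E_0$. We may therefore work in the setting of Section \ref{s2}. There \eqref{eq:hs} means that $u(x,x)<\infty$ a.e.

\medskip
{\it Step 1: two independent copies from the same point meet again at once.}
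The product process is symmetric, and its Dirichlet form is regular, cf.\ \cite[Ch.~V, Section 2]{BH}. Let $T^+:=\inf\{t>0:X_t=X'_t\}$ and $w(x,y):=\Ee^{x,y}e^{-T^+}$. The function $w$ is $1$-excessive for the product process, hence Borel by absolute continuity.

Let $B:=\{x:u(x,x)\leqslant k\}$ and let $\kappa$ be the image of $1_Bm$ on the diagonal. Its energy for the product process is
$$
\int_0^\infty e^{-t}\int_B\int_Bp_t(x,y)^2\,m(\d y)m(\d x)\d t
\leqslant\int_B\int_0^\infty e^{-t}p_{2t}(x,x)\d t\,m(\d x)\leqslant k\,m(E).
$$
By Lemma \ref{l:pot} (ii), applied to the product, $\kappa$ charges no set of zero capacity. The irregular points of the diagonal form a semipolar set. By symmetry this set has zero capacity \cite[Theorems 4.1.3 and 4.2.1]{FOT}. Since $k$ is arbitrary, $w(x,x)=1$ for a.e.\ $x$.

\medskip
{\it Step 2: countably many starting points suffice.}
For each rational $t>0$, the map $x\mapsto p_t(x,\cdot)$ takes values in the separable space $L^1(m)$. Almost every $x$ is mapped into the support of the image of $m$. Fix an $x$ with this property for all rational $t$ and with $w(x,x)=1$. Given $\eps>0$, choose a rational $t$ such that $e^{-t}(P_t\otimes P_t)w(x,x)>1-\eps$. Then
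$$
w(x,y)\geqslant e^{-t}(P_t\otimes P_t)w(x,y)>1-\eps-\|p_t(x,\cdot)-p_t(y,\cdot)\|_{L^1(m)},
$$
so $m\{y:w(x,y)>1-2\eps\}>0$. Sampling points independently from $m/m(E)$ and using Fubini's theorem, we find a sequence $(z_i)$ and a Borel set $E_0$ of full measure on which $\sup_iw(\cdot,z_i)=1$. For $x\in E_0$, let $\pi_n(x)$ be the first $z_i$ with $w(x,z_i)>1-2^{-n}$. Then
\begin{equation}\label{eq:meet}
\Pp^{x,\pi_n(x)}(T>t)\leqslant2^{-n}(1-e^{-t})^{-1},\qquad t>0.
\end{equation}

\medskip
{\it Step 3: the flow.}
Start independent copies of $X$ from finitely many space-time points, and let any two of them move together once they meet. By the strong Markov property, the resulting system is Markov, its law does not depend on the labelling, and each subfamily is again such a system; see \cite{Ev} and \cite[Section 4]{LJR}. Kolmogorov's theorem gives a family $(\xi^{s,x}_t)$, indexed by $s\leqslant t$ and $x$, with these finite dimensional laws. Put $\ch_{s,t}:=\sigma(\xi^{s,x}_t:x\in E)$. By consistency and the Markov property, $\ch_{s,t}$ is independent of the history of the system up to time $s$.

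For $s<t$ and $x\in E_0$, let $\varphi_{s,t}(x)$ be the eventual value of the sequence $(\xi_t^{s,\pi_n(x)})_n$, provided that this value exists and belongs to $E_0$. In all other cases put $\varphi_{s,t}(x):=x$. Then (sf1) and (sf3) hold. By \eqref{eq:meet}, the Borel--Cantelli lemma, and absolute continuity, $\varphi_{s,t}(x)=\xi^{s,x}_t$ a.s.\ for each $x\in E_0$.

It remains to check (sf2) for $x\in E_0$ and $s<t<t'$. The point $\zeta:=\xi^{s,x}_t$ belongs to $E_0$ a.s., and $\pi_n(\zeta)$ takes countably many values. The Markov property at time $t$ and \eqref{eq:meet} give
$$
\Pp\big(\xi^{s,x}_{t'}\neq\xi_{t'}^{t,\pi_n(\zeta)}\big)\leqslant2^{-n}(1-e^{t-t'})^{-1}.
$$
Therefore $\varphi_{t,t'}(\zeta)=\xi^{s,x}_{t'}=\varphi_{s,t'}(x)$ a.s.
\end{proof}

\section{Time changes whose clock determines the position}\label{s4}

No symmetry is needed in this section. Let $X$ be a conservative Hunt process and $A$ a strictly increasing, unbounded, continuous additive functional of $X$. Put $\tau:=A^{-1}$ and $Y_t:=X_{\tau_t}$. We consider three conditions.
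\begin{enumerate}
\item[(c1)] $\tau$ is a continuous additive functional of $Y$. In particular, the natural filtration of $Y$ is the time change of that of $X$.
\item[(c2)] Under each $\Pp^x$, every bounded martingale of $X$ has an absolutely continuous predictable quadratic variation.
\item[(c3)] There is a Borel set $E_1$, with $\int_0^\infty1_{E\setminus E_1}(X_s)\d s=0$ a.s.\ under each $\Pp^x$, which has the following property. Let $x,y\in E_1$. Let $\tau$ and $\tau'$ be processes on one probability space, having the laws of the clock under $\Pp^x$ and $\Pp^y$. If $\tau'_t/\tau_t\to c$ a.s.\ as $t\searrow0$, for a constant $c\in(0,\infty)$, then $x=y$.
\end{enumerate}
Let $A$ and $A'$ be the inverses of the processes in (c3). The convergence $\tau'_t/\tau_t\to c$ implies that, for each $\eta\in(0,1)$, almost surely
\begin{equation}\label{eq:sand}
A'_{(1-\eta)cs}\leqslant A_s\leqslant A'_{(1+\eta)cs}\quad\mbox{for all sufficiently small }s.
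\end{equation}

\begin{thm}\label{t:rigid}
Assume (c1)--(c3). Then every adapted coupling $(Y,Y')$ from $(x,y)$, stopped at its meeting time $T$, has the same law as the independent coupling from $(x,y)$ stopped at its meeting time.
\end{thm}

\begin{proof}
Let $\tau$ and $\tau'$ be the clocks of $Y$ and $Y'$ given by (c1). Define the stopping times $\sigma_r$ by $\tau_{\sigma_r}+\tau'_{\sigma_r}=r$. The function $r\mapsto\tau_{\sigma_r}$ is increasing and $1$-Lipschitz. Denote its right derivative by $\theta_r$. Since the filtration is right continuous, $\theta_r$ is $\cg_{\sigma_r}$-measurable. By the first part of (c3),
$$
\int_0^\infty1_{E\setminus E_1}(Y_{\sigma_r})\,\theta_r\d r=\int_0^\infty1_{E\setminus E_1}(Y'_{\sigma_r})(1-\theta_r)\d r=0.
$$
So, for a.e.\ $r$, almost surely $\theta_r$ exists, and $Y_{\sigma_r},Y'_{\sigma_r}\in E_1$ if $0<\theta_r<1$.

Fix such an $r$ and write $\sigma=\sigma_r$. Consider the conditional law, given $\cg_\sigma$, of the pair
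$$
(\tau_{\sigma+\cdot}-\tau_\sigma,\ \tau'_{\sigma+\cdot}-\tau'_\sigma).
$$
By the strong Markov property, its marginals are the laws of the clock under $\Pp^{Y_\sigma}$ and $\Pp^{Y'_\sigma}$. On $\{0<\theta_r<1\}$, the ratio of the second process to the first tends at time zero to $(1-\theta_r)/\theta_r$, which is a constant under the conditional law. Hence (c3) gives $Y_\sigma=Y'_\sigma$ on this event. By Fubini's theorem, $\theta_r\in\{0,1\}$ for a.e.\ $r$ with $\sigma_r<T$. That is, {\it the measures $\d\tau$ and $\d\tau'$ are a.s.\ mutually singular on $[0,T)$.}

Let $F$ and $G$ be bounded Borel functions of the path, and put
$$
M_t:=\Ee[F(Y)|\cg_t],\qquad N_t:=\Ee[G(Y')|\cg_t].
$$
Since the coupling is adapted, $M$ and $\langle M\rangle$ may be computed in the filtration of $Y$. By (c1), $(M_{A_s})_s$ is a bounded martingale of $X$, so (c2) gives $\d\langle M\rangle\ll\d\tau$. Likewise $\d\langle N\rangle\ll\d\tau'$. The Kunita--Watanabe inequality shows that $\langle M,N\rangle=0$ on $[0,T]$. Therefore
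\begin{equation}\label{eq:orth}
\Ee[M_TN_T]=\Ee[F(Y)]\,\Ee[G(Y')].
\end{equation}

On an extension of the probability space, let $\widetilde Y$ and $\widetilde Y'$ be conditionally independent given $\cg_T$, with the conditional laws of $Y$ and $Y'$ respectively. The pair $(\widetilde Y,\widetilde Y')$ agrees with $(Y,Y')$ on $[0,T]$, so it has the same meeting time. The left side of \eqref{eq:orth} equals $\Ee[F(\widetilde Y)G(\widetilde Y')]$. Hence $\widetilde Y$ and $\widetilde Y'$ are independent.
\end{proof}

\section{Stochastic flows and polar points}\label{s5}

We return to the symmetric process $X$ of Section \ref{s2}. The next theorem is the central result of the paper.

\begin{thm}\label{t:main}
Assume \eqref{eq:ac}, and assume that $m$ and the energy measures of $(\ce,\cd)$ have no atoms. Then the following assertions are equivalent.
\begin{enumerate}
\item[(i)] For every admissible measure $\mu$, the process $X^\mu$ is driven by a stochastic flow.
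\item[(ii)] $\Cp(\Pi)=0$.
\end{enumerate}
\end{thm}

The local part of an energy measure never has atoms, by the energy image density property \cite[Theorem 4.3.8]{CF}. So, if $m$ has no atoms, the hypothesis on energy measures holds for all diffusions, and whenever the jumping measure has the form $J(x,\d y)m(\d x)$.

We need two lemmas. The first constructs a clock which determines the position. For $\nu$ a difference of measures of finite energy integral, put $\|\nu\|_*^2:=\ce_1(U_1\nu)$. For $g\in L^2(m)$ we identify $g$ with $gm$, so $\|g\|_*^2=\langle g,U_1g\rangle$.

\begin{lem}\label{l:clock}
Let $m$ be a probability without atoms. Let $K$ be a Borel set with $m(K)>0$, and let $0\leqslant W\in L^1(m)$ vanish on $K$. Then there is an admissible measure $\mu$ whose clock satisfies (c3), and which is the $\|\cdot\|_*$-limit of bounded functions $f_n\geqslant0$ with
$$
\int f_n\d m\geqslant\frac34,\qquad\int Wf_n\d m\leqslant1.
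$$
\end{lem}

\begin{proof}
For $g\in L^2(m)$ and $s\leqslant1$, stationarity and symmetry give
\begin{equation}\label{eq:L2}
\Ee^m\Big(\int_0^sg(X_r)\d r\Big)^2=2\int_0^s(s-r)\langle g,P_rg\rangle\d r\leqslant6\|g\|_*^2.
\end{equation}

We also note that a bounded function $f$ can be concentrated on a small set at little cost. Given $\theta\in(0,1)$, there are sets $G_k$ with $m(G_k)=\theta$ and $1_{G_k}\to\theta$ weakly$^*$ in $L^\infty(m)$. The functions $g_k:=\theta^{-1}f1_{G_k}-f$ are uniformly bounded and tend weakly$^*$ to zero. Since $U_1$ has a density, $U_1g_k\to0$ pointwise and boundedly. Hence
\begin{equation}\label{eq:thin}
\|g_k\|_*\to0,\qquad\int g_k\d m\to0,\qquad\int Wg_k\d m\to0.
\end{equation}

Choose Borel sets $B_n$ such that, whenever $x\neq y$, we have $x\in B_n$ and $y\notin B_n$ for infinitely many $n$. Put $f_0:=1_K/m(K)$ and $\eta_0:=1$. Given $f_{n-1}$ and $\eta_{n-1}$, we make three successive choices.

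First, by \eqref{eq:thin} we find a set $G$ with $m(G)=2^{-n}$ and a small $\beta_n>0$ such that
$$
f_n:=2^nf_{n-1}1_G+b_n,\qquad b_n:=\beta_n\big(1_{B_n}+2^{-n}1_{E\setminus B_n}\big),
$$
satisfies
$$
\|f_n-f_{n-1}\|_*\leqslant\eta_{n-1},\qquad\Big|\int(f_n-f_{n-1})\d m\Big|+\Big|\int W(f_n-f_{n-1})\d m\Big|\leqslant2^{-n-2}.
$$

Second, put $A^n_s:=\int_0^sf_n(X_r)\d r$. As $s\searrow0$, we have $A^n_s/s\to f_n(X_0)$ in $\Pp^m$-probability, and $f_n=b_n$ off $G$. So there is $\delta_n\in(0,1/n]$ such that, with $\Pp^m$-probability at least $1-2^{1-n}$,
$$
|A^n_s-s\,b_n(X_0)|\leqslant\tfrac14s\,b_n(X_0)\quad\mbox{for }s\in\{\delta_n/n,\delta_n\}.
$$

Third, put $\eps_n:=2^{-n}\beta_n\delta_n/(4n)$ and choose $0<\eta_n\leqslant\eta_{n-1}/2$ with $24\eta_n^2\leqslant2^{-n}\eps_n^2$.

The potentials $U_1f_n$ converge in $\cd$. By \cite[Theorem 2.2.1]{FOT}, their limit is $U_1\mu$ for a measure $\mu$ of finite energy integral. This measure is finite because $1\in\cd$, and $\|\mu-f_n\|_*\leqslant2\eta_n$. Its additive functional $A$ is an a.s.\ limit of functionals $\int_0^sg(X_r)\d r$ with $\|g-\mu\|_*\to0$; see the proof of \cite[Theorem 5.1.1]{FOT}. Thus \eqref{eq:L2} and Fatou's lemma give $\Pp^m(|A_s-A^n_s|>\eps_n)\leqslant2^{-n}$ for $s\leqslant1$. By the Borel--Cantelli lemma, there is a Borel set $E_1$ with $m(E_1)=1$ such that for $x\in E_1$, $\Pp^x$-a.s.,
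\begin{equation}\label{eq:code}
\tfrac12s\,b_n(x)\leqslant A_s\leqslant2s\,b_n(x)\quad\mbox{for }s\in\{\delta_n/n,\delta_n\}\mbox{ and all large }n.
\end{equation}

In particular, the support of $A$ contains $E_1$. Its complement is finely open and $m$-negligible, hence of zero capacity. So $\mu$ is admissible. By absolute continuity, $X$ spends no time outside $E_1$.

Finally, suppose that \eqref{eq:sand} holds for distinct $x,y\in E_1$. For large $n$ with $x\in B_n$ and $y\notin B_n$, we get from \eqref{eq:code}
$$
\frac{\beta_n\delta_n}{2n}\leqslant A_{\delta_n/n}\leqslant A'_{\delta_n}\leqslant2^{1-n}\beta_n\delta_n,
$$
which is impossible. This proves (c3).
\end{proof}

The second lemma says that independent copies seldom visit a region of very small mass at the same time. The estimate does not deteriorate when the starting points are close.

\begin{lem}\label{l:coll}
Let $\mu$ be admissible, $D$ compact, and $N\geqslant1$ an integer. Let $v\in\cd\cap C_c(E)$ satisfy $v\geqslant1$ on $D$ and $\int v^2\d\mu\leqslant2^{-N}$. Then there is $\rho\geqslant0$ with $\int\rho\d\mu\leqslant15(\ce(v)+1)/N$ such that independent copies $Y,Y'$ of $X^\mu$ satisfy
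$$
\Pp^{x,y}(Y_t\in D\mbox{ and }Y'_t\in D\mbox{ for some }t\leqslant1)\leqslant\tfrac12(\rho(x)+\rho(y)).
$$
\end{lem}

\begin{proof}
All norms are those of $L^2(\mu)$. Let $(Q_t)$ be the transition function of $Y$ and $\sigma_D$ its entry time in $D$. The function $e_\alpha(x):=\Ee^xe^{-\alpha\sigma_D}$ minimizes $\ce(g)+\alpha\|g\|^2$ subject to $g\geqslant1$ q.e.\ on $D$ \cite[Theorem 4.2.5]{FOT}. Call the minimum $C_\alpha$. Testing with $e_\alpha$ and with $v$, we get
$$
C_{\alpha/2}\leqslant C_\alpha-\tfrac\alpha2\|e_\alpha\|^2,\qquad C_{2^N}\leqslant\ce(v)+1.
$$
Summing over $\alpha=2,4,\dots,2^N$, we find one such $\alpha$ with $\alpha\|e_\alpha\|^2\leqslant2(\ce(v)+1)/N$.

For $0\leqslant k<\alpha$, let $q_k(x)$ be the $\Pp^x$-probability that $Y$ visits $D$ during $[k/\alpha,(k+1)/\alpha]$. Then $q_k\leqslant\exp(1)\,Q_{k/\alpha}e_\alpha$. Hence $\rho:=\sum_kq_k^2$ has integral at most $\exp(2)\,\alpha\|e_\alpha\|^2$. The probability in the statement is at most $\sum_kq_k(x)q_k(y)\leqslant\frac12(\rho(x)+\rho(y))$.
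\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
$(ii)\rightarrow(i)$. If $\mu$ is admissible, then $\mu(\Pi)=0$. By Lemma \ref{l:pot}, the semigroup of $X^\mu$ satisfies \eqref{eq:hs}, and Theorem \ref{t:exist} applies.

\medskip
$(i)\rightarrow(ii)$. Suppose that $\Cp(\Pi)>0$. By Choquet's theorem there is a compact set $K\subset\Pi$ of positive capacity.

\medskip
{\it Step 1: the choice of $\mu$.}
Cover $E\setminus K$ by compact subsets $D_j$, and choose $v_j\in\cd\cap C_c(E\setminus K)$ with $v_j\geqslant1$ on $D_j$, in such a way that the supports of the $v_j$ are locally finite in $E\setminus K$. Choose positive integers $N_j$ with
\begin{equation}\label{eq:N}
\sum_j15(\ce(v_j)+1)/N_j<\tfrac18.
\end{equation}
The function $W:=\sum_j2^{N_j}v_j^2$ is finite and vanishes on $K$.

Add to $m$ the equilibrium measure of $K$ and a summable positive combination of the energy measures of a dense sequence in $\cd$. Divide the result by $1+W$ and normalize it. We obtain an admissible probability without atoms. Replacing $X$ by the corresponding time change, which is allowed by Lemma \ref{l:pot} (iii), we may assume that $m(K)>0$, that $W\in L^1(m)$, and that all energy measures are absolutely continuous with respect to $m$.

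The last property gives (c2). Indeed, let $g=U_\alpha f$, where $\alpha$ is rational and $f$ runs through a countable dense subset of $C_0(E)$. The quadratic variation of the martingale part of $g(X)$ has the energy measure of $g$ as its Revuz measure. It is therefore absolutely continuous under $\Pp^x$, for q.e.\ $x$. These martingales generate all square integrable martingales null at zero \cite{KW}, so (c2) holds after a properly exceptional set is removed.

Let $\mu$ be given by Lemma \ref{l:clock}, and let $Y:=X^\mu$, with transition function $(Q_t)$. Conditions (c1)--(c3) hold. Since $1$ and $v_j^2$ belong to $\cd$, convergence in $\|\cdot\|_*$ gives $\mu(E)\geqslant\frac34$ and $\int v_j^2\d\mu\leqslant2^{-N_j}$. By \eqref{eq:N}, $\mu(E\setminus K)\leqslant\sum_j2^{-N_j}<\frac14$. Thus $\mu(K)>\frac12$.

\medskip
{\it Step 2: adapted couplings are nearly independent.}
Let $u$ be the kernel of Lemma \ref{l:pot} (ii) for the process $Y$. It is finite $\mu\otimes\mu$-a.e., and $u(z,z)=\infty$ for $z\in K$. By the Chapman--Kolmogorov equation, $u$ is $2$-excessive for the independent pair. Hence
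$$
\Ee^{x,y}\big[e^{-2T}u(Y_T,Y_T);\,T<\infty\big]\leqslant u(x,y).
$$
So, for a.e.\ $(x,y)$, the first meeting cannot take place in $K$. Apply Lemma \ref{l:coll} to each $D_j$ and sum. We obtain $\rho\geqslant0$ with $\int\rho\d\mu<\frac18$ and
$$
\Pp^{x,y}(T\leqslant1)\leqslant\tfrac12(\rho(x)+\rho(y))\quad\mbox{for a.e. }(x,y).
$$
By Theorem \ref{t:rigid}, the law of any adapted coupling at time $1$ agrees with the independent one on $\{T>1\}$. Consequently $\operatorname{Cov}(f(Y_1),f(Y'_1))\leqslant\Pp^{x,y}(T\leqslant1)$ whenever $0\leqslant f\leqslant1$.

\medskip
{\it Step 3: the contradiction.}
Suppose that a stochastic flow $\varphi$ drives $Y$. Lemma \ref{l:cov} gives, for every Borel set $G$,
$$
\int Q_11_G\,(1-Q_11_G)\d\mu=\Ee\int\big(1_G\circ\varphi_{0,1}-Q_11_G\big)^2\d\mu\leqslant\int\rho\d\mu.
$$
The measure $\mu$ has no atoms in $K$. So there are sets $G_k\subset K$ with $1_{G_k}\to\frac121_K$ weakly$^*$ in $L^\infty(\mu)$. Since $Q_1$ has a density, $Q_11_{G_k}\to q/2$ pointwise, where $q:=Q_11_K\leqslant1$. In the limit,
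$$
\frac18>\int\rho\d\mu\geqslant\int\frac q2\Big(1-\frac q2\Big)\d\mu\geqslant\frac14\int q\d\mu=\frac{\mu(K)}4>\frac18.
$$
This contradiction completes the proof.
\end{proof}

\paragraph{Examples.}
All time changes of the symmetric $\alpha$-stable process on the circle are driven by stochastic flows if and only if $\alpha>1$. For Brownian motion on a closed Riemannian manifold, this holds if and only if the dimension is one. It holds for Brownian motion on the Sierpi\'nski gasket and on the planar Sierpi\'nski carpet.

\begin{rem}
Theorem \ref{t:main} characterizes a class of time changes and not a single process. Polar sets cannot do more, since they are unchanged by time change. For instance, Brownian motion on the two-dimensional torus is driven by random translations, while one of its time changes is driven by no stochastic flow.
\end{rem}

\section{Liouville Brownian motion}\label{s6}

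Let $h$ be the whole-plane Gaussian free field, normalized to have mean zero on the unit circle. For $\gamma\in(0,2)$, let $\mu=\mu_h$ be the Liouville measure, formally $e^{\gamma h}\d z$. We use the following known facts; see \cite{DS}, \cite{RV}, \cite{AK}, and \cite{GRV}. The last two references treat the massive field, and their local statements pass to $h$ by local absolute continuity.
\begin{enumerate}
\item[(g1)] Modulo multiplicative constants, $\mu(x+r\,\cdot)$ has the same law for all $x\in\R^2$ and $r>0$. The mean of $\mu$ has a locally bounded density of polynomial growth.
\item[(g2)] $\mu_{h+f}=e^{\gamma f}\mu_h$ for continuous $f$.
\item[(g3)] There is a constant $\beta$ such that a.s.\ $\inf\{r^{-\beta}\mu(B(z,r)):|z|\leqslant R,\ r\leqslant1\}>0$ for all $R$.
\item[(g4)] Almost surely, $\mu$ is the Revuz measure of a strictly increasing continuous additive functional $A$ of planar Brownian motion $X$, defined for every starting point.
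\end{enumerate}
By recurrence, $A$ is unbounded. {\it Liouville Brownian motion} is the $\mu$-symmetric diffusion $Y_t:=X_{\tau_t}$, where $\tau=A^{-1}$. We denote its transition function by $(Q_t)$. The field is frozen in the following statement.

\begin{thm}\label{t:lbm}
For almost every $h$ the following assertions hold.
\begin{enumerate}
\item[(i)] For all $x\neq y$, the two components of every adapted coupling of Liouville Brownian motion from $(x,y)$ are independent.
\item[(ii)] If a stochastic flow of kernels $S$ drives $Y$, then $S_{0,t}f=Q_tf$ $\mu$-a.e., almost surely, for every $t$ and every bounded Borel $f$. In particular, no stochastic flow drives $Y$.
\end{enumerate}
\end{thm}

The main task is to verify (c3). Fix nonzero radial smooth functions $\chi_1,\chi_2\geqslant0$ with disjoint compact supports in the annulus $\{\frac12<|z|<1\}$. Put
$$
M_i(x,r):=\int\chi_i\Big(\frac{z-x}r\Big)\mu(\d z),\qquad M:=M_1\wedge M_2,\qquad\Theta:=\log\frac{M_1}{M_2},\qquad r_k:=2^{-k}.
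$$
The first lemma shows that the sequence $\Theta(x,r_k)$ distinguishes the point $x$. The second shows that proportional clocks force two such sequences to agree at most scales.

\begin{lem}\label{l:diff}
There is $\eps>0$ such that a.s., for all $x\neq y$ and $a>0$, and for all large $n$, fewer than $n/2$ of the integers $k\in(n,2n]$ satisfy
$$
|\Theta(x,r_k)-\Theta(y,ar_k)|\leqslant\eps.
$$
\end{lem}

\begin{proof}
Fix an integer $R$. Consider the compact set of triples $(x,y,a)$ with $|x|,|y|\leqslant R$, $|x-y|\geqslant1/R$, and $a\in[1/R,R]$. Take $n$ so large that $B(x,r_n)$ and $B(y,ar_n)$ are disjoint for all these triples.

Let $\psi$ be smooth with compact support in the annulus, equal to $1$ on $\operatorname{supp}\chi_1$ and to $0$ on $\operatorname{supp}\chi_2$. For a fixed triple, the functions $\psi_k:=\psi((\cdot-x)/r_k)$ have disjoint supports and equal Dirichlet norms. Hence, modulo constants,
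$$
h=\sum_{n<k\leqslant2n}\xi_k\psi_k+h',
$$
where the $\xi_k$ are independent of each other and of $h'$, and are Gaussian with a fixed positive variance. By (g2), both $\Theta(x,r_k)-\gamma\xi_k$ and $\Theta(y,ar_k)$ are functions of $h'$. Given $h'$, the events $|\Theta(x,r_k)-\Theta(y,ar_k)|\leqslant2\eps$ are therefore independent. Each has probability at most $C_0\eps$, where $C_0$ depends only on $\gamma$ and $\psi$. The probability that at least $n/2$ of them occur is at most $2^n(C_0\eps)^{n/2}$.

The set of triples has a net of mesh $2^{-2n(\beta+2)}$ with at most $C_R2^{10n(\beta+2)}$ points. Choose $\eps$ with $2^{10(\beta+2)+1}(C_0\eps)^{1/2}<1$. By the Borel--Cantelli lemma, a.s.\ for large $n$, the assertion holds with $2\eps$ at all points of the net.

By (g3) and the smoothness of $\chi_i$, each function $(x,y,a)\mapsto\Theta(x,r_k)-\Theta(y,ar_k)$ with $k\in(n,2n]$ has Lipschitz constant at most $C2^{2n(\beta+1)}$. Here $C$ depends on $h$ and $R$ only. For large $n$, moving a triple to the nearest point of the net thus changes these functions by less than $\eps$.
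\end{proof}

\begin{lem}\label{l:same}
Almost surely there is a Borel set $E_1\subset\R^2$ of full Lebesgue measure with the following property. If $x,y\in E_1$ and their clocks can be coupled so that $\tau'_t/\tau_t\to c\in(0,\infty)$ a.s., then
$$
\Theta(x,r_k)-\Theta(y,\sqrt c\,r_k)\to0
$$
along a set of integers $k$ which, for all large $n$, has more than $n/2$ elements in $(n,2n]$.
\end{lem}

\begin{proof}
{\it Step 1: good scales.}
Put
$$
\omega_{x,k}(L):=\Ee^x\big[(A_{r_k^2}/M(x,r_k)-L)^+\big],
$$
where the expectation is over the Brownian path only. By Brownian scaling, $\omega_{x,k}$ is a fixed function of $\mu(x+r_k\,\cdot)$ modulo constants. By (g1), the sequence $(\omega_{x,k})_k$ is stationary and its law does not depend on $x$. Also by (g1), $\Ee^0A_1<\infty$ a.s., so $\omega_{x,k}(L)\to0$ a.s.\ as $L\to\infty$. Choose constants $L_i$ such that $\omega_{x,k}(L_i)>1/i$ has probability at most $2^{-i}$.

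Call $k$ {\it $j$-good} for $x$ if $\omega_{x,k}(L_i)\leqslant1/i$ for all $i\geqslant j$. By Birkhoff's theorem the $j$-good integers a.s.\ have a density. This density increases with $j$ and its mean tends to $1$, so it tends to $1$ a.s. By Fubini's theorem, a.s.\ there is a Borel set $E_1$ of full Lebesgue measure such that, for each $x\in E_1$, the density exceeds $7/8$ for some $j=j(x)$.

Let $x,y,c$ be as in the statement, and let $I$ be the set of integers which are $j(x)$-good for $x$ and $j(y)$-good for $y$. It has more than $n/2$ elements in $(n,2n]$ for large $n$. The families $A_{r_k^2}/M(x,r_k)$ and $A'_{r_k^2}/M(y,r_k)$, $k\in I$, are uniformly integrable.

\medskip
{\it Step 2: passing to the limit.}
It suffices to prove the convergence along a subsequence of any given sequence $k\to\infty$ in $I$. Put $Z_k:=M(x,r_k)+M(y,r_k)$ and
$$
\nu_k:=\frac{\mu(x+r_k\,\cdot)}{Z_k},\qquad F_k(s):=\frac{\Ee^xA_{sr_k^2}}{Z_k}=\int_0^s\frac1{2\pi t}\int e^{-|z|^2/2t}\,\nu_k(\d z)\d t.
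$$
Define $\widetilde\nu_k$ and $\widetilde F_k$ in the same way, with $y$ in place of $x$. The numbers $F_k(1)$ are bounded, and $\int e^{-|z|^2}\d\nu_k\leqslant4\pi F_k(1)$. After passing to a subsequence, $\nu_k\to\nu$ vaguely and $F_k\to F$ on $(0,\frac12)$, where
$$
\frac{\d F}{\d s}=\frac1{2\pi s}\int e^{-|z|^2/2s}\,\nu(\d z).
$$
We may assume likewise that $\widetilde\nu_k\to\widetilde\nu$ and $\widetilde F_k\to\widetilde F$, and that $M(x,r_k)/Z_k\to\ell\in[0,1]$.

For fixed $s$, the probability that \eqref{eq:sand} fails at time $sr_k^2$ tends to zero. By uniform integrability, for small $s$,
$$
\widetilde F((1-\eta)cs)\leqslant F(s)\leqslant\widetilde F((1+\eta)cs).
$$
Letting $\eta\to0$ and differentiating, we get $\int e^{-|z|^2/2s}\d\nu=\int e^{-|z|^2/2cs}\d\widetilde\nu$ for all small $s$. By uniqueness of Laplace transforms, the image of $\nu$ under $|z|$ equals the image of $\widetilde\nu$ under $|z|/\sqrt c$.

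If $\ell=0$, then $F_k(1)\to0$, so $\nu=0$ and hence $\widetilde\nu=0$. This contradicts $\int\chi_1\d\widetilde\nu\geqslant1-\ell$. Therefore
$$
\int\chi_i(z/\sqrt c)\,\widetilde\nu(\d z)=\int\chi_i\d\nu\geqslant\ell>0,\qquad i=1,2.
$$
Thus $\Theta(x,r_k)$ and $\Theta(y,\sqrt c\,r_k)$ have the same finite limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lbm}]
$(i)$ Condition (c1) holds because $\tau$ is the quadratic variation of a coordinate of $Y$. Condition (c2) follows from It\^o's representation theorem, and (c3) from Lemmas \ref{l:diff} and \ref{l:same}. For the independent coupling, $Y-Y'$ is a continuous local martingale with quadratic variation matrix $(\tau+\tau')Id$. It is thus a time-changed planar Brownian motion, and it never reaches $0$ when $x\neq y$. By Theorem \ref{t:rigid}, every adapted coupling from $(x,y)$ has $T=\infty$ and is independent.

$(ii)$ The first assertion follows from $(i)$ and Lemma \ref{l:cov} with $\rho=0$, since $\mu$ has no atoms. If $S$ came from maps, $Q_t$ would then be multiplicative, hence an isometry of $L^2(\mu)$. By symmetry and the spectral theorem it would be the identity, which is false.
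\end{proof}

\section*{Appendix}

\begin{proof}[(A.1) Proof of Lemma \ref{l:pot}]
We use the fact that $P_tf$ and $U_1f$ are quasi-continuous for bounded Borel $f$ \cite[Theorem 4.2.3]{FOT}.

$(i)$ By \eqref{eq:ac} there is a Borel null set $N$ such that $P_s(x,\cdot)\ll m$ for $x\notin N$ and rational $s>0$. For rational $r>0$, the function $P_r1_N$ vanishes a.e., hence q.e. Remove a properly exceptional set outside which all these functions vanish. Writing $P_t=P_rP_sP_{t-r-s}$, we see that $P_t(x,\cdot)\ll m$ for all $t>0$ and all remaining $x$. Take jointly measurable densities $q_t(x,\cdot)$ and put
$$
p_t(x,y):=\int q_{t/2}(x,z)\,q_{t/2}(y,z)\,m(\d z).
$$
The symmetry of $(P_t)$ shows that $p_t(x,\cdot)$ is again a density of $P_t(x,\cdot)$, and that the Chapman--Kolmogorov equation holds identically. Finally, $p_{2t}(x,x)=\|p_t(x,\cdot)\|^2_{L^2(m)}$ decreases because the semigroup is contractive.

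$(ii)$ Let $J:=\iint u\d\kappa\d\kappa$ and $k_t:=\int p_t(x,\cdot)\,\kappa(\d x)$. Then $\langle k_t,U_1k_t\rangle\leqslant e^{2t}J$. Let $0\leqslant g\in\cd$. Apply the identity $\langle k,g\rangle=\ce_1(U_1k,g)$ to the truncations of $k_t$. The Cauchy--Schwarz inequality gives
$$
\int P_tg\d\kappa\leqslant e^t\big(J\,\ce_1(g)\big)^{1/2}.
$$
If $g\geqslant1$ a.e.\ on an open set $G$, then $\liminf_{t\searrow0}P_tg\geqslant1_G$. Hence $\kappa(G)^2\leqslant J\Cp(G)$, which proves the first assertion. Taking $\kappa=\delta_x$ shows that $u(x,x)=\infty$ for $x\in\Pi$.

Conversely, let $c:=\Cp(\{x\})>0$. Then $c\,g(x)^2\leqslant\ce_1(g)$ for quasi-continuous $g\in\cd$. With $f:=p_t(x,\cdot)\wedge n$ we get
$$
c\,(U_1f(x))^2\leqslant\langle f,U_1f\rangle\leqslant P_tU_1f(x)\leqslant e^tU_1f(x).
$$
Letting $n\to\infty$ and then $t\searrow0$ gives $u(x,x)\leqslant1/c$.

$(iii)$ A set of zero capacity is not visited by $X$ under $\Pp^m$. By $(i)$, it is not visited at positive times from any remaining starting point. The same is then true for $X^\mu$. Let $(Q_t)$ be the transition function of $X^\mu$. If $\mu(B)=0$, then $Q_t1_B$ vanishes $\mu$-a.e., hence q.e. Therefore $Q_{2t}1_B=Q_tQ_t1_B=0$ outside an exceptional set which does not depend on $B$.
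\end{proof}

\end{document}
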